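\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\ASS}{\mathbf{ASS}}
\newcommand{\GRT}{\mathbf{GRT}}
\newcommand{\A}{\mathcal A}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\de}{\frac{d}{d\epsilon}\Big|_{\epsilon=0}}

\begin{document}

\title{On Extending Associators by Hamiltonian Twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

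\begin{abstract}
We give a short proof of Drinfel'd's theorem that every associator up to
degree $m-1$ extends to degree $m$, so that rational associators can be
found one degree at a time. When chord diagrams are regarded as invariant
polynomials on matrices, Euler's identity writes the leading difference of
two associators as a coboundary, and a twist removes that difference. No
Grothendieck-Teichm\"uller group is involved. As in the proofs of Drinfel'd
and Bar-Natan, the existence of one complex associator is taken as known.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background on associators}
An associator is a formal series $\Phi$ which solves the pentagon and
hexagon equations. These equations say that $\Phi$ is a universal
associativity constraint for a braided tensor category with an exponential
braiding. Drinfel'd~\cite{Dr1,Dr2} obtained a complex solution from the
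Knizhnik-Zamolodchikov equation. He then proved an extension
theorem~\cite[Proposition~5.8]{Dr2}: \emph{every} solution up to a given
degree can be continued to the next degree. This makes the construction of
a rational associator a matter of linear algebra. The extension theorem is
also the main tool in the proof, given in~\cite{BD}, of Furusho's theorem
that the pentagon implies the hexagons.

Drinfel'd's proof rests on the transitive action of the graded
Grothendieck-Teichm\"uller group $\GRT$ on associators. The simplified proof
of Bar-Natan~\cite{BN1} derives this action from presentations of the
categories of parenthesized braids and parenthesized chord diagrams, and
uses unipotent group schemes to pass to Lie algebras. Both proofs must then
show that one of the defining relations of $\GRT$, the ``semi-classical
hexagon'', follows from the others (\cite[Proposition~5.7]{Dr2},
\cite[Sections~4.4--4.5]{BN1}). In~\cite{BN1} this takes a polyhedron with
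twelve faces and a cohomology computation.

\subsection{What is done here}
We prove the extension theorem, the main theorem of~\cite{BN1}, without any
of these steps. Given an associator $\Phi$ up to degree $m-1$, we start from
some associator $\Psi$ up to degree $m$ and correct it until it agrees with
$\Phi$. Each correction is a twist, that is, a change of gauge, and a twist
preserves the pentagon and the hexagons by cancellation.

There are too few twists among horizontal chord diagrams, since on two
strands there is only the chord $t^{12}$. So in
sections~\ref{sec:definitions} and~\ref{sec:embedding} we pass to a larger
Lie algebra, the invariant polynomials in several matrices under the Poisson
bracket. The chord $t^{ij}$ becomes $\operatorname{tr}(x_ix_j)$, and
doubling a strand becomes adding two variables.

In section~\ref{sec:main} we carry out the correction. The lowest term of
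$\Phi-\Psi$ is now a polynomial $f(x,y,z)$, and Euler's identity gives an
explicit symmetric polynomial $F$ with
\[ f(x,y,z)=F(x,y)+F(x+y,z)-F(y,z)-F(x,y+z). \]
We twist $\Psi$ by $e^F$ and observe that the result again consists of
horizontal chord diagrams. The semi-classical hexagon is never needed. Its
linearized form comes out as a by-product in section~\ref{sec:remarks}.

Apart from textbook facts about Lie algebras, the only result we quote is
the existence of one complex associator (Theorem~\ref{thm:KZ}). It is quoted
for the same purpose in~\cite{BN1}, and we do not give a new proof of it.

\subsection{Where the ideas come from}
Twisting, and the comparison of associators by successive twists, are due to
Drinfel'd~\cite{Dr1}. Le and Murakami~\cite{LM} showed in this way that any
two associators are twist equivalent among non-horizontal chord diagrams.

The closest earlier work is that of Alekseev and Torossian~\cite{AT}. They
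embed the Lie algebra of horizontal chord diagrams in the special
derivations of a free Lie algebra (their Section~3.2), write the elements of
the Lie algebra of $\GRT$ as coboundaries there (Section~4), and show that
$\GRT$ acts on associators by twists (Proposition~9.5). Our
Proposition~\ref{prop:embedding} adapts their embedding argument, and our
twist is the Hamiltonian form of theirs. They also apply Euler's identity to
2-cocycles (Section~2.3). The relation between special derivations and the
Poisson bracket goes back to~\cite[Section~6]{Dr2}, and the use of
$\mathfrak{gl}_N$ to separate horizontal chord diagrams to~\cite{BN2}.
Lemma~\ref{lem:Euler} is an explicit form of a standard vanishing of
Harrison cohomology in characteristic zero.

What we add is the observation that these ideas combine into a direct proof
of the extension theorem, and that the hard identity disappears if one
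twists by functions. A derivation has to be shown to be special, and that
condition is the linearized semi-classical hexagon. An invariant function
commutes with $t^{12}$ automatically.

\section{Definitions} \label{sec:definitions}

Coefficients are complex unless another field is named. For a graded Lie
algebra $\fl$ living in positive degrees, $\fl^{(m)}$ is its quotient by the
degrees above $m$. This quotient is nilpotent, so it is a group under the
Campbell-Hausdorff product. We call this group $\exp\fl^{(m)}$ and write its
elements as $e^u$.

\subsection{Chord diagrams and associators}
Let $\ft_n$ be the graded Lie algebra with generators $t^{ij}=t^{ji}$ of
degree $1$, for $1\le i\ne j\le n$, and relations
\[ [t^{ij},t^{kl}]=0,\qquad [t^{ij},t^{ik}+t^{jk}]=0
   \qquad(i,j,k,l\text{ distinct}). \]
Its enveloping algebra $\A_n$ is the algebra of horizontal chord diagrams,
and $\A_n^{(m)}$ is the quotient of $\A_n$ by the degrees above $m$.
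Disjoint, possibly empty, subsets $I_1,\dots,I_r$ of $\{1,\dots,n\}$
determine a \emph{cabling} homomorphism $\ft_r\to\ft_n$, written
$u\mapsto u^{I_1,\dots,I_r}$, which sends $t^{ij}$ to
$\sum_{a\in I_i,\,b\in I_j}t^{ab}$. We list the elements of a subset without
commas, as in $u^{1,23,4}$.

\begin{definition}
An \emph{associator up to degree $m$} is an invertible group-like element
$\Phi\in\A_3^{(m)}$ which is non-degenerate, meaning
$\Phi^{\emptyset,1,2}=\Phi^{1,\emptyset,2}=\Phi^{1,2,\emptyset}=1$, and
which satisfies the pentagon and the two hexagons:
\begin{gather}
 \Phi^{1,2,3}\,\Phi^{1,23,4}\,\Phi^{2,3,4}=\Phi^{12,3,4}\,\Phi^{1,2,34},
 \label{eq:pentagon}\\
 \Phi^{1,2,3}\,e^{\pm t^{23}/2}\,(\Phi^{1,3,2})^{-1}\,e^{\pm t^{13}/2}\,
 \Phi^{3,1,2}=e^{\pm(t^{13}+t^{23})/2}. \label{eq:hexagon}
\end{gather}
All conditions are read modulo total degree above $m$. The set of these
$\Phi$ is $\ASS^{(m)}(\C)$, and $\ASS^{(m)}(\Q)$ is defined likewise. An
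\emph{associator} is a series all of whose truncations are of this kind.
\end{definition}

This is the definition of~\cite{BN1}. The invertible group-like elements of
$\A_n^{(m)}$ form the group $\exp\ft_n^{(m)}$, so \eqref{eq:pentagon}
and~\eqref{eq:hexagon} are equations in $\exp\ft_4^{(m)}$ and
$\exp\ft_3^{(m)}$. Since $\ft_2=\C t^{12}$, non-degeneracy says exactly that
$\log\Phi$ has no term of degree $1$. In particular $\ASS^{(0)}$ and
$\ASS^{(1)}$ contain only the element $1$.

\begin{theorem}[Drinfel'd \cite{Dr1,Dr2}; see also \cite{BRW}] \label{thm:KZ}
There is an associator with complex coefficients. In particular,
$\ASS^{(m)}(\C)\neq\emptyset$ for all $m$.
\end{theorem}

\subsection{Invariant polynomials}
Fix $m\geq1$. Let $\fg$ be the Lie algebra of matrices of size $m+1$, with
the form $\ip xy=\operatorname{tr}(xy)$. For a polynomial
$f(x_1,\dots,x_n)$ on $\fg^n$, let $\nabla_if\colon\fg^n\to\fg$ be its
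gradient in $x_i$ with respect to this form. The usual Lie-Poisson bracket
on $\fg^n$ is
\begin{equation} \label{eq:bracket}
 \{f,h\}=\sum_{i=1}^n\ip{x_i}{[\nabla_if,\nabla_ih]}
        =\sum_{i=1}^n\ip{[x_i,\nabla_if]}{\nabla_ih}.
\end{equation}
To keep two gradings apart, we refer to the degree of a polynomial as its
\emph{order}.

\begin{definition}
Let $\fp_n$ be the graded Lie algebra, with bracket~\eqref{eq:bracket},
whose part of degree $k\ge1$ consists of the homogeneous polynomials of
order $k+1$ on $\fg^n$ that are invariant under simultaneous conjugation.
Cabling $\fp_r\to\fp_n$ is defined by
\[ f^{I_1,\dots,I_r}=f(x_{I_1},\dots,x_{I_r}),\qquad
   \text{where } x_I=\textstyle\sum_{a\in I}x_a. \]
\end{definition}

By the chain rule in~\eqref{eq:bracket}, cabling is a homomorphism of graded
Lie algebras.

\section{Chord diagrams as polynomials} \label{sec:embedding}

\begin{lemma}[Locality] \label{lem:locality}
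\leavevmode
\begin{enumerate}
\item Let $f,h\in\fp_n$. If $f$ involves only the variables $x_i$ with
$i\in I$, and $h$ involves these variables only through their sum $x_I$ (or
not at all), then $\{f,h\}=0$.
\item The polynomial $\ip{x_1}{x_2}$ is central in $\fp_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The invariance of $f$, differentiated, reads
$\sum_{i\in I}[x_i,\nabla_if]=0$. The gradients $\nabla_ih$ for $i\in I$ are
all equal, so the last sum in~\eqref{eq:bracket} vanishes.

(2) We have $2\ip{x_1}{x_2}=q(x_1+x_2)-q(x_1)-q(x_2)$ with $q(x)=\ip xx$.
Each of the three terms is central by (1), applied with $I=\{1,2\}$, $\{1\}$
and $\{2\}$ respectively.
\end{proof}

\begin{proposition} \label{prop:embedding}
The assignment $t^{ij}\mapsto\ip{x_i}{x_j}$ defines homomorphisms of graded
Lie algebras $\rho\colon\ft_n\to\fp_n$. They commute with cabling and are
injective in degrees up to $m$.
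\end{proposition}

\begin{proof}
The relations of $\ft_n$ hold by Lemma~\ref{lem:locality}(1) with
$I=\{i,j\}$, and compatibility with cabling is clear on generators. We prove
injectivity by induction on $n$, starting from $\ft_1=0$.

The subalgebra of $\ft_n$ generated by $t^{1n},\dots,t^{n-1,n}$ is an ideal,
because $[t^{ij},t^{in}]=[t^{in},t^{jn}]$ and $[t^{ij},t^{ln}]=0$ for
distinct $i,j,l<n$. So an element of degree $k\le m$ can be written as
\[ u=v^{1,\dots,n-1}+w(t^{1n},\dots,t^{n-1,n}), \]
where $v\in\ft_{n-1}$ and the Lie polynomial $w$ both have degree $k$. If
$a$ and $b$ are $\fg$-valued polynomials independent of $x_n$,
then~\eqref{eq:bracket} gives
\[ \big\{\ip{x_n}a+O(x_n^2),\ \ip{x_n}b+O(x_n^2)\big\}
   =\ip{x_n}{[a,b]}+O(x_n^2), \]
where $O(x_n^2)$ stands for terms at least quadratic in $x_n$. Therefore
\[ \rho(u)=\rho(v)(x_1,\dots,x_{n-1})+\ip{x_n}{w(x_1,\dots,x_{n-1})}
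   +O(x_n^2). \]
Suppose that $\rho(u)=0$. Then $v=0$ by induction, and $w$ vanishes
identically on $\fg^{n-1}$. Expand $w$ in associative words. The coefficient
of the word $x_{i_1}\cdots x_{i_k}$ is the $(1,k+1)$ entry of the value of
$w$ at the matrices $x_j=\sum_{r:\,i_r=j}E_{r,r+1}$, where the $E_{r,s}$ are
the matrix units. Hence $w=0$, and so $u=0$.
\end{proof}

We may thus regard $\ft_n^{(m)}$ as a subalgebra of $\fp_n^{(m)}$, and check
the pentagon and the hexagons in the larger groups $\exp\fp_n^{(m)}$.

\section{The main theorem} \label{sec:main}

\subsection{Statement, corollary, and a reduction}

\begin{theorem} \label{thm:main}
For every $m\ge1$, truncation $\ASS^{(m)}(\C)\to\ASS^{(m-1)}(\C)$ is
surjective.
\end{theorem}

We first record how the equations react to a change in top degree. Let
$\ell,\varphi\in\ft_3$, with $\varphi$ homogeneous of degree $k$, and work
modulo degrees above $k$. Then $e^{\ell+\varphi}=e^\ell e^\varphi$, and all
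cablings of $e^\varphi$ are central. So replacing $e^\ell$ by
$e^{\ell+\varphi}$ multiplies the ratio of the two sides
of~\eqref{eq:pentagon} by $e^{P\varphi}$, and that of~\eqref{eq:hexagon} by
$e^{H\varphi}$, where
\begin{align*}
 P\varphi&=\varphi^{1,2,3}+\varphi^{1,23,4}+\varphi^{2,3,4}
           -\varphi^{12,3,4}-\varphi^{1,2,34},\\
 H\varphi&=\varphi^{1,2,3}-\varphi^{1,3,2}+\varphi^{3,1,2}.
\end{align*}
The usual consequence of Theorem~\ref{thm:main} follows as in~\cite{BN1}.

\begin{corollary} \label{cor:rational}
Truncation $\ASS^{(m)}(\Q)\to\ASS^{(m-1)}(\Q)$ is surjective. Hence a
rational associator can be built degree by degree, and it can be chosen to
have terms of even degree only.
\end{corollary}

\begin{proof}
Let $m\geq2$ and $e^\ell\in\ASS^{(m-1)}(\Q)$, with $\ell$ having no terms
above degree $m-1$. The extensions of $e^\ell$ are the elements
$e^{\ell+\varphi}$ for which $\varphi$, of degree $m$, solves an
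inhomogeneous linear system with rational coefficients. The system has a
complex solution by Theorem~\ref{thm:main}, so it has a rational one.

The automorphism $t^{ij}\mapsto-t^{ij}$ preserves the pentagon and exchanges
the hexagons. If $\ell$ is even and $m$ is odd, it takes a solution
$\varphi$ to the solution $-\varphi$. Their average $0$ is then a solution
too.
\end{proof}

Theorem~\ref{thm:main} reduces to the following statement, which is proved
in section~\ref{sec:twist}.

\begin{proposition} \label{prop:twist}
Let $\Psi\in\ASS^{(m)}(\C)$. Let $\varphi\in\ft_3$ be homogeneous of degree
$k$, with $2\le k\le m$ and $P\varphi=0$, $H\varphi=0$. Then there is a
$\Psi'\in\ASS^{(m)}(\C)$ with $\log\Psi'\equiv\log\Psi+\varphi$ modulo
degrees above $k$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Phi\in\ASS^{(m-1)}(\C)$, and take any $\Psi\in\ASS^{(m)}(\C)$ from
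Theorem~\ref{thm:KZ}. If $\Psi$ does not extend $\Phi$, let $\varphi$ be the
lowest non-zero term of $\log\Phi-\log\Psi$, and let $k$ be its degree. Then
$2\le k\le m-1$. Both $\Phi$ and $\Psi$ satisfy \eqref{eq:pentagon}
and~\eqref{eq:hexagon} up to degree $k$, so $P\varphi=0$ and $H\varphi=0$.
Proposition~\ref{prop:twist} replaces $\Psi$ by an element of
$\ASS^{(m)}(\C)$ that agrees with $\Phi$ up to degree $k$. After finitely
many such steps we reach an extension of $\Phi$.
\end{proof}

\subsection{An interlude on Euler's identity}

\begin{lemma} \label{lem:Euler}
Let $f\in\fp_3$ be homogeneous of order $r$, and suppose that
\begin{gather}
 f(x,y,z)+f(x,y+z,w)+f(y,z,w)=f(x+y,z,w)+f(x,y,z+w), \label{eq:linP}\\
 f(x,y,z)=f(x,z,y)-f(z,x,y). \label{eq:linH}
\end{gather}
Then there is an $F\in\fp_2$, homogeneous of order $r$, with
$F(x,y)=F(y,x)$ and
\[ f(x,y,z)=F(x,y)+F(x+y,z)-F(y,z)-F(x,y+z). \]
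\end{lemma}

\begin{proof}
Put
\[ E(x,y,z)=\de f(x,y,z+\epsilon z),\qquad
   \alpha(x,y;v)=\de f(x,y,\epsilon v), \]
and note that $\alpha$ is linear in $v$. Let $\beta(x,y)=\alpha(x,y;y)$ and
$b(x,y)=\beta(x,y)+\beta(y,x)$. Like $f$, the polynomial $b$ is invariant
and homogeneous of order $r$. We claim that $F=-b/r$ works.

Adding~\eqref{eq:linH} to the same equation with $y$ and $z$ exchanged shows
that reversing the arguments of $f$ changes its sign. Euler's identity
writes $rf(x,y,z)$ as the sum of the derivatives of $f$ under scaling of
$x$, of $y$ and of $z$. The first of these is $-E(z,y,x)$ by the sign rule,
the second is $E(x,z,y)-E(z,x,y)$ by~\eqref{eq:linH}, and the third is
$E(x,y,z)$. Thus
\begin{equation} \label{eq:Euler}
 rf(x,y,z)=\big(E(x,y,z)+E(x,z,y)\big)-\big(E(z,x,y)+E(z,y,x)\big).
\end{equation}

Now set $w=\epsilon z$ in~\eqref{eq:linP} and differentiate at $\epsilon=0$:
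\[ E(x,y,z)=\alpha(x,y+z;z)+\beta(y,z)-\beta(x+y,z). \]
Add the same equation with $y$ and $z$ exchanged. The two terms with
$\alpha$ combine into $\beta(x,y+z)$, and we get
\[ E(x,y,z)+E(x,z,y)=b(x,y+z)+b(y,z)-S, \]
where $S=\beta(x+y,z)+\beta(x+z,y)+\beta(y+z,x)$. As $S$ is symmetric in
$x,y,z$, it cancels from~\eqref{eq:Euler}, which becomes
\[ rf(x,y,z)=b(x,y+z)+b(y,z)-b(z,x+y)-b(x,y). \qedhere \]
\end{proof}

\subsection{The twist} \label{sec:twist}

\begin{proof}[Proof of Proposition~\ref{prop:twist}]
For $f=\rho(\varphi)$, the equations $P\varphi=0$ and $H\varphi=0$ become
\eqref{eq:linP} and~\eqref{eq:linH}. Let $F\in\fp_2$, of degree $k$, be given
by Lemma~\ref{lem:Euler}. From here on we work in the Lie algebras
$\fp_n^{(m)}$ and their groups. Put
\[ L_1=F^{2,3}+F^{23,1},\qquad L_2=F^{1,3}+F^{13,2},\qquad
   L_3=F^{1,2}+F^{12,3}. \]
Since $F$ is symmetric, $\varphi=L_3-L_1$, and permutations of the strands
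permute the $L_c$ accordingly. Moreover, for $\{a,b,c\}=\{1,2,3\}$,
\begin{equation} \label{eq:commute}
 L_c\ \text{ commutes with }\ t^{ab}\ \text{ and with }\ t^{ac}+t^{bc}.
\end{equation}
Indeed, $F^{a,b}$ commutes with $t^{ab}$, and $F^{ab,c}$ with
$t^{ac}+t^{bc}$, by cabling Lemma~\ref{lem:locality}(2). The other two pairs
commute by Lemma~\ref{lem:locality}(1). Define
\[ \Psi'=e^{L_3}\,\Psi\,e^{-L_1}. \]
Brackets involving $L_1$ or $L_3$ have degree above $k$, so
$\log\Psi'\equiv\log\Psi+\varphi$ modulo such degrees. In particular,
$\log\Psi'$ has no term of degree $1$. Three things are left to check.

\medskip\noindent
\emph{$\Psi'$ lies in $\exp\ft_3^{(m)}$.}
By~\eqref{eq:commute}, $L_3$ commutes with $t^{12}$ and with
$t^{13}+t^{23}$, while
\[ \{L_3,t^{23}\}=\{L_3-L_1,t^{23}\}=[\varphi,t^{23}]\in\ft_3^{(m)}. \]
These three elements of degree $1$ generate $\ft_3^{(m)}$. So
$\fl=\C L_3+\ft_3^{(m)}$ is a Lie algebra in which $\ft_3^{(m)}$ is an
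ideal. It contains $L_1=L_3-\varphi$, and in the group of
$\fl/\ft_3^{(m)}$ the element $\Psi'$ becomes $e^{L_3}e^{-L_3}=1$. Hence
$\log\Psi'\in\ft_3^{(m)}$.

\medskip\noindent
\emph{The hexagons.}
Permuting the strands in the definition of $\Psi'$ gives
\[ (\Psi')^{1,3,2}=e^{L_2}\,\Psi^{1,3,2}\,e^{-L_1},\qquad
   (\Psi')^{3,1,2}=e^{L_2}\,\Psi^{3,1,2}\,e^{-L_3}. \]
So the left side of~\eqref{eq:hexagon} for $\Psi'$ is
\[ e^{L_3}\,\Psi\,\big(e^{-L_1}e^{\pm t^{23}/2}e^{L_1}\big)\,
   (\Psi^{1,3,2})^{-1}\,\big(e^{-L_2}e^{\pm t^{13}/2}e^{L_2}\big)\,
   \Psi^{3,1,2}\,e^{-L_3}. \]
By~\eqref{eq:commute}, the factors $e^{\pm L_1}$ and $e^{\pm L_2}$ cancel.
The hexagon for $\Psi$ turns the rest into
$e^{L_3}e^{\pm(t^{13}+t^{23})/2}e^{-L_3}$, which is
$e^{\pm(t^{13}+t^{23})/2}$ by~\eqref{eq:commute} again.

\medskip\noindent
\emph{The pentagon.}
For a parenthesization $T$ of the word $1234$, let $J_T=\exp\sum F^{I,I'}$.
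The sum is over the three multiplications in $T$, and $I$, $I'$ are the sets
of letters in the two factors. For example,
$J_{(1(23))4}=\exp(F^{2,3}+F^{1,23}+F^{123,4})$. Then
\begin{align*}
 (\Psi')^{1,2,3}&=J_{((12)3)4}\;\Psi^{1,2,3}\;J_{(1(23))4}^{-1}
   &&[F^{123,4}],\\
 (\Psi')^{1,23,4}&=J_{(1(23))4}\;\Psi^{1,23,4}\;J_{1((23)4)}^{-1}
   &&[F^{2,3}],\\
 (\Psi')^{2,3,4}&=J_{1((23)4)}\;\Psi^{2,3,4}\;J_{1(2(34))}^{-1}
   &&[F^{1,234}],\\
 (\Psi')^{12,3,4}&=J_{((12)3)4}\;\Psi^{12,3,4}\;J_{(12)(34)}^{-1}
   &&[F^{1,2}],\\
 (\Psi')^{1,2,34}&=J_{(12)(34)}\;\Psi^{1,2,34}\;J_{1(2(34))}^{-1}
   &&[F^{3,4}].
\end{align*}
Each line is a cabling of the definition of $\Psi'$, with the term shown on
the right added to the exponents of both $J$'s. Adding it changes nothing,
because by Lemma~\ref{lem:locality}(1) it commutes with the whole image of
$\fp_3$ under that cabling. Multiply the first three lines, and separately
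the last two. The inner $J$'s cancel, so each side of~\eqref{eq:pentagon}
for $\Psi'$ is the corresponding side for $\Psi$, placed between
$J_{((12)3)4}$ and $J_{1(2(34))}^{-1}$. The two sides are therefore equal.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Two closing remarks} \label{sec:remarks}

Neither remark is used above.

\begin{remark}
The linearized semi-classical hexagon, in the ``cabling'' form
of~\cite{BN1}, is the relation
\[ [t^{12},\varphi]+[t^{13},\varphi^{1,3,2}]=0. \]
It is the crux of the proofs in~\cite{Dr2} and~\cite{BN1}, and it now takes
one line. Let $\varphi$ be as in Proposition~\ref{prop:twist}, and choose
$m>k$. Since $\varphi=L_3-L_1$ and $\varphi^{1,3,2}=L_2-L_1$, the left side
equals $-\{t^{12}+t^{13},L_1\}=0$ by~\eqref{eq:commute}.
\end{remark}

\begin{remark}
The complex numbers entered only through Theorem~\ref{thm:KZ}. With the
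rational associator of Corollary~\ref{cor:rational} in its place, the same
proof gives Theorem~\ref{thm:main} over every field of characteristic zero.
\end{remark}

\end{document}
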